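\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\hA}{\widehat{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{On Support Varieties over Local Rings of Given Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cones which are support varieties of complexes over
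local rings of codimension $c$ with $n$ defining relations. They are
the rank varieties of the finite dimensional DG modules over an
exterior algebra on $n$ generators, truncated above degree $c$. In
particular, every component of a support variety has dimension at
least $n-c$, and Bergh's realization theorem characterizes the
complete intersections among all local rings. Over a complete
intersection, we also show that every connected projective variety
is the variety of an indecomposable maximal Cohen-Macaulay module.
\end{abstract}

\maketitle

\section{Introduction}

The theory of support varieties over complete intersections is due
to L.\ Avramov \cite{Av2} and to L.\ Avramov and R.-O.\ Buchweitz
\cite{AB2}. In \cite{Ber}, P.A.\ Bergh proved that over such a ring
every cone is the variety of a maximal Cohen-Macaulay (MCM) module;
see also \cite{AI1}. He also proved that if the ring is complete,
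then indecomposable MCM modules have connected projective varieties.
J.\ Pollitz \cite{Pol} extended support varieties to complexes over
all local rings, and asked which cones occur. B.\ Briggs, E.\ Grifo
and J.\ Pollitz \cite{BGP} answered this for complexes over Golod
rings, and showed that the realization theorem fails over every
Cohen-Macaulay ring which is not a complete intersection. A recent
account of the problem is given in \cite{FFK}.

We solve the problem for complexes over the class of all local rings
with a given residue field $k$, a given codimension $c$ and a given
number $n$ of relations. Our main result, Theorem \ref{main}, says
that the cones which occur are exactly the rank varieties of those
finite dimensional DG modules over an exterior algebra on $n$
generators which are killed by all products of $c+1$ generators.
Moreover, they all occur over the single ring
$$A_{n,c} = k[[x_p, y_{ip} \mid 1 \le p \le c,\ 1 \le i \le n]] \Big/
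\Big( \sum_{p=1}^c x_p y_{ip} \ \Big| \ 1 \le i \le n \Big).$$
Complete intersections are the case $c=n$, where the condition is
empty. It follows that over any local ring, every component of a
support variety has dimension at least $n-c$. This bound is attained
for all $n$ and $c$, and it is the only restriction when
$n-c \le 2$. It shows that the origin is the variety of a complex
only over a complete intersection. This was known for modules
\cite{Pol} and for Cohen-Macaulay rings \cite{BGP}.

The last section concerns modules. There we strengthen Bergh's
theorem in its original setting, by realizing every connected
projective variety with an indecomposable MCM module. Over the rings
$A_{n,c}$ we obtain one sufficient and one necessary condition for a
cone to come from a module, but not a classification. Nor do we
classify the varieties over every individual ring; we do so for the
rings in Theorem \ref{main}(i).

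In what follows $(A,\m,k)$ is a commutative Noetherian local ring
which is not regular. We write $\hA = Q/I$, where $(Q,\n,k)$ is a
complete regular local ring and $I \subseteq \n^2$, and we fix
minimal generators $f_1,\dots,f_n$ of $I$. We call $n$ the number of
\emph{relations} of $A$. The \emph{codimension} of $A$ is
$c = \dim Q - \dim A = \height I$. Thus $1 \le c \le n$, with $c=n$
precisely when $A$ is a complete intersection. By a \emph{complex
over $A$} we mean one whose total homology is nonzero and finitely
generated. For DG algebras and semifree resolutions we refer to
\cite{Av3}. If $X$ is a DG module over a nonnegatively graded DG
algebra, then $\tau_s X$ denotes the truncation
$X/(X_{>s} + \partial X_{s+1})$.

Let $S = k[\chi_1,\dots,\chi_n]$, with each $\chi_i$ of cohomological
degree $2$, and let $\tilde{k}$ be an algebraic closure of $k$. The
\emph{support} of a finitely generated graded $S$-module is the zero
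set in $\tilde{k}^n$ of its annihilator. A \emph{cone} is the zero
set of a proper homogeneous ideal of $S$. Components and
connectedness always refer to the Zariski topology over $k$.

Let $E$ be the Koszul complex on $f_1,\dots,f_n$ over $Q$, with
exterior generators $e_i$ and $\partial e_i = f_i$. If $X$ is a DG
$E$-module with finitely generated homology, then $\Ext_E(k,X)$ is a
finitely generated graded $S$-module. The \emph{support variety}
$\V(M)$ of a complex $M$ over $A$ is the support of
$\Ext_E(k,\hA \otimes_A M)$, where $E$ acts through $E \to \hA$; see
\cite[Section 1.4]{BGP}. For a module over a complete intersection
this is the variety used in \cite{AB2} and \cite{Ber}.

\section{The width of a cone}

Let $\Lambda = k \otimes_Q E$. This is the exterior algebra over $k$
on $e_1,\dots,e_n$, with zero differential. Put
$\Lambda(r) = \Lambda/\Lambda_{>r}$, and call a DG $\Lambda$-module
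\emph{finite} if it is finite dimensional over $k$. The standard
semifree resolution of $k$ over $\Lambda$ is
$U = \Lambda \otimes_k S^{\vee}$, where $S^{\vee}$ is the graded dual
of $S$ and the differential is $\sum e_i \otimes \chi_i$. The functor
$T = \Hom_{\Lambda}(U,-)$ takes DG $\Lambda$-modules to DG
$S$-modules, and preserves quasi-isomorphisms and mapping cones. The
natural map $S \to T(U)$ is a quasi-isomorphism.

Let $N$ be a finite DG $\Lambda$-module. For any $S$-module $Y$, the
endomorphism
$$d = 1 \otimes \partial + \sum_{i=1}^n \chi_i \otimes e_i$$
of $Y \otimes_k N$ has square zero, and we denote its homology by
$h_N(Y)$. We may identify $T(N)$ with $(S \otimes_k N, d)$, so that
$h_N(S) = \Ho(T(N))$. We shall repeatedly use the following fact.
\begin{itemize}
\item[($*$)] Let $R$ be a localization of $S$, possibly $S$ itself.
If $g \in R$ annihilates $h_N(R)$, then some power of $g$ is
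null-homotopic on $R \otimes_k N$. This power annihilates $h_N(Y)$
for every $R$-module $Y$.
\end{itemize}
Indeed, the cycles $Z$ of $R_g \otimes_k N$ fit into an exact
sequence $0 \to Z \to R_g \otimes_k N \to Z \to 0$. As $R_g$ has
finite global dimension, $Z$ is projective. Hence $R_g \otimes_k N$
is contractible, and we clear denominators.

The \emph{rank variety} of $N$ is
$$\V_{\Lambda}(N) = \Big\{ \alpha \in \tilde{k}^n \ \Big| \
\big( \tilde{k} \otimes_k N, \ \partial + \sum \alpha_i e_i \big)
\text{ has nonzero homology} \Big\}.$$
It equals the support of $h_N(S)$. One inclusion follows from ($*$).
For the other, suppose that $h_N(k(\p))=0$ for a prime $\p$, and lift
a contracting homotopy to a map $\sigma$ on $S_{\p} \otimes_k N$.
Then $d\sigma + \sigma d$ is a null-homotopic automorphism, and so
$h_N(S)_{\p}=0$.

We define the \emph{width} $w(V)$ of a cone $V$ to be the least $r$
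such that $V = \V_{\Lambda}(N)$ for some finite DG
$\Lambda(r)$-module $N$. The next two lemmas bound it from above and
from below.

\begin{lemma}\label{build}
Let $P = (0 \to P_r \to \cdots \to P_0 \to 0)$ be a complex of
finitely generated graded free $S$-modules, regarded as a DG
$S$-module. Then there are a finite DG $\Lambda(r)$-module $N$ and a
quasi-isomorphism $P \to T(N)$.
\end{lemma}

\begin{proof}
For $r=0$ take $N = k \otimes_S P_0$. Let $r \ge 1$. By induction
there is a quasi-isomorphism $P_{<r} \to T(N')$, with $N'$ finite
over $\Lambda(r-1)$. The DG module $P$ is the mapping cone of a
morphism $\Sigma^{r-1}P_r \to P_{<r}$. Let
$\psi \colon \Sigma^{r-1}P_r \to T(N')$ be the composite. It sends a
homogeneous basis to cycles $\varphi_1,\dots,\varphi_t$ of
$\Hom_{\Lambda}(U,N')$.

Put $U^i = \Lambda_i \otimes_k S^{\vee}$. The differential of $U$
gives a sequence $U^0 \to U^1 \to \cdots$ which is exact at $U^i$ for
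$i \ge 1$. Choose a graded subspace $C \subseteq U^r$ complementary
to the cycles. Then $J = C \oplus U^{>r}$ is an acyclic DG submodule
of $U$. Hence $\overline{U} = U/J$ is a DG $\Lambda(r)$-module, the
projection $\pi \colon U \to \overline{U}$ is a quasi-isomorphism,
and so is the map $S \to T(\overline{U})$ sending $1$ to $\pi$.

Since $\Lambda_{\ge r}N'=0$, each $\varphi_j$ vanishes on $U^{\ge r}$
and therefore factors through $\pi$. We obtain a morphism
$\varphi \colon X \to N'$, where $X$ is a direct sum of $t$ shifts of
$\overline{U}$, such that $\psi$ is the composite of a
quasi-isomorphism $\Sigma^{r-1}P_r \to T(X)$ with $T(\varphi)$. The
mapping cone $N''$ of $\varphi$ is thus a DG $\Lambda(r)$-module
with a quasi-isomorphism $P \to T(N'')$. It is bounded below and
finite dimensional in each degree, and its homology is bounded. Take
$N = \tau_s N''$ with $s \gg 0$.
\end{proof}

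\begin{lemma}\label{ghost}
Let $N$ be a finite DG $\Lambda(r)$-module with $h_N(S) \neq 0$. Then
every minimal prime of $h_N(S)$ has height at most $r$. If
$\Ann_S h_N(S)$ has height $r$, then $h_N(S)$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
Write $h=h_N$. An exact sequence $0 \to Y' \to Y \to Y'' \to 0$ of
$S$-modules gives a connecting map $h(Y'') \to h(Y')$. We claim that
every composite of $r+1$ connecting maps is zero. Put
$N^j = \Lambda_{\ge j}N$ and
$Z^j = \{ u \in N^j \mid \partial u \in N^{j+1} \}$. Since
$e_i N^j \subseteq N^{j+1}$, a $d$-cycle in $Y'' \otimes_k N^j$ lies
in $Y'' \otimes_k Z^j$. Lift it to an element $v$ of
$Y \otimes_k Z^j$. Then $dv$ lies in
$$(Y \otimes_k N^{j+1}) \cap (Y' \otimes_k N) = Y' \otimes_k N^{j+1}.$$
Thus each connecting map raises $j$ by one, and the claim follows
because $N^{r+1}=0$. Note also that if $g$ is regular on $Y$ and
annihilates $h(Y)$, then the connecting map $h(Y/gY) \to h(Y)$ is
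surjective.

Suppose that $\p$ is a minimal prime of $h(S)$ with $\height \p > r$.
By ($*$) there is a regular sequence $g_1,\dots,g_{r+1}$ in
$\p S_{\p}$ whose members are null-homotopic on $S_{\p} \otimes_k N$.
We obtain a surjection
$h(S_{\p}/(g_1,\dots,g_{r+1})) \to h(S_{\p})$ which is a composite of
$r+1$ connecting maps. Hence $h(S)_{\p}=0$, a contradiction.

Now suppose that $\Ann_S h(S)$ has height $r$. By ($*$) there is a
homogeneous system of parameters
$g_1,\dots,g_r,\theta_1,\dots,\theta_{n-r}$ of $S$ in which each
$g_i$ is null-homotopic on $S \otimes_k N$. Put
$Y_j = S/(\theta_1,\dots,\theta_j)$. In the sequence
$$h(Y_j/(g_1,\dots,g_r)Y_j) \to h(Y_j) \to h(Y_{j-1})$$
the first map is a surjective composite of $r$ connecting maps, and
the second is the connecting map for multiplication by $\theta_j$ on
$Y_{j-1}$. By the claim the second map is zero, and so
$$0 \to h(Y_{j-1}) \xrightarrow{\theta_j} h(Y_{j-1}) \to h(Y_j) \to 0$$
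is exact. Therefore $\theta_1,\dots,\theta_{n-r}$ is regular on the
module $h(S)$, whose dimension is $n-r$.
\end{proof}

\begin{proposition}\label{width}
Let $V$ be a cone and $0 \le r \le n$.
\begin{enumerate}
\item[(i)] If $V$ is defined by $r$ homogeneous equations, or is the
support of a finitely generated graded module of projective dimension
at most $r$, then $w(V) \le r$. In particular $w(V) \le n$.
\item[(ii)] Every component of $V$ has codimension at most $w(V)$.
\item[(iii)] If $\dim V = n-r$, then $w(V) \le r$ if and only if $V$
is the support of a finitely generated graded Cohen-Macaulay
$S$-module.
\item[(iv)] Suppose that $r=1$, or that $r \ge n-2$, or that $r=n-3$
and $k$ is perfect of positive characteristic. Then $w(V) \le r$ if
and only if every component of $V$ has codimension at most $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma \ref{build} to a Koszul complex or to a free
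resolution. Parts (ii) and (iii) follow from (i), Lemma \ref{ghost}
and the Auslander-Buchsbaum formula.

Rank varieties take direct sums to unions. In (iv) it therefore
suffices to show that $w(V) \le r$ when $V$ is defined by a prime
$\p$ of height at most $r$. If $r=1$, then $\p$ is principal. For the
other cases, let $L$ be the normalization of $S/\p$. This is a
finitely generated graded module with support $V$ and depth at least
$\min \{2, \dim L\}$, so (i) applies when $r \ge n-2$.

In the remaining case $\dim L \ge 3$. Since $L$ satisfies Serre's
condition $(S_2)$, local duality shows that $\Ho^2_{(\chi)}(L)$ has
finite length. Give the $\chi_i$ degree one. For a large power $q$ of
the characteristic, there is an integer $a$ such that
$\Ho^2_{(\chi)}(L)$ vanishes in all degrees congruent to $a$ modulo
$q$. Let $s \in S$ act on $L' = \bigoplus_j L_{a+jq}$ as $s^q$. Then
$L'$ is a nonzero finitely generated torsion-free graded
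$S/\p$-module, and $\Ho^i_{(\chi)}(L')=0$ for $i \le 2$. Now apply
(i) to $L'$.
\end{proof}

\begin{remarks}
(i) The first assertion of Lemma \ref{ghost} is a case of the class
inequality of L.\ Avramov, R.-O.\ Buchweitz and S.\ Iyengar
\cite{ABI}. Our proof is a form of the ghost lemma, and is included
because it also gives the second assertion.

(ii) The Frobenius argument above is due to R.\ Hartshorne and to
C.\ Peskine and L.\ Szpiro; see \cite{Hoc}.
\end{remarks}

\section{Bounding support varieties}

We first compare support varieties with rank varieties, as is done in
\cite{AI2} and \cite[Section 2]{BGP}. Let $K$ be the Koszul complex
on a regular system of parameters of $Q$. Since $I \subseteq \n^2$,
there are elements $z_i \in \n K_1$ with $\partial z_i = f_i$. They
make $K$ a DG $E$-module which is a free resolution of $k$ over $Q$.
For a bounded DG $E$-module $X$, the module $\Ext_E(k,X)$ is computed
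by $Q[\chi] \otimes_Q \Hom_Q(K,X)$, with differential twisted by the
difference of the two actions of $E$; see \cite[Section 3]{AB1} and
\cite[Section 3]{Pol}. As $K$ is self-dual, $\Ext_E(k,X)$ is
therefore, up to a shift, the homology of
\begin{equation*}\label{twist}
\Big( Q[\chi] \otimes_Q K \otimes_Q X, \quad \partial +
\sum_{i=1}^n \chi_i (1 \otimes e_i - z_i \otimes 1) \Big).
\tag{$\dagger$}
\end{equation*}

\begin{lemma}\label{compare}
\emph{(i)} Let $F$ be a DG $E$-module which is a bounded complex of
finitely generated free $Q$-modules. Then the support of
$\Ext_E(k,F)$ is $\V_{\Lambda}(k \otimes_Q F)$.

\emph{(ii)} If $N$ is a finite DG $\Lambda$-module, then
$\Ext_E(k,N)$ is a direct sum of $2^{\dim Q}$ shifts of $h_N(S)$.
\end{lemma}

\begin{proof}
The quasi-isomorphism $K \otimes_Q F \to k \otimes_Q F$ induces a map
from (\ref{twist}) to $T(k \otimes_Q F)$. Filtering by powers of
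$(\chi)$, a filtration which is finite in each degree, shows that
this map is a quasi-isomorphism. This proves (i). For (ii), note that
$K \otimes_Q N = (K \otimes_Q k) \otimes_k N$, and that both the
differential and the $z_i$ vanish on $K \otimes_Q k$.
\end{proof}

By theorems of M.\ Hochster and C.\ Huneke \cite{HoH} and of
Y.\ Andr\'e \cite{And}, the ring $\hA$ has a \emph{balanced big
Cohen-Macaulay algebra} (see also \cite[Corollary 8.5.3]{BrH}). This
is a commutative $\hA$-algebra $B$ such that $\m B \neq B$ and every
system of parameters of $\hA$ is regular on $B$. We need the
following standard property of such an algebra.

\begin{lemma}\label{tor}
We have $\Tor_i^Q(B,L)=0$ for all $i>c$ and all finitely generated
$Q$-modules $L$.
\end{lemma}

\begin{proof}
Let $i$ be the largest integer for which $\Tor_i^Q(B,-)$ is nonzero
on finitely generated modules. Then $\Tor_i^Q(B,Q/\q) \neq 0$ for
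some prime $\q$. As the functor is left exact, the elements outside
$\q$ act injectively on this module, so its localization at $\q$ is
nonzero. In particular $I \subseteq \q$. The localization is the
$i$th Koszul homology of $B_{\q}$ on $\height \q$ generators of
$\q Q_{\q}$. The ideal $\q/I$ contains a part of a system of
parameters of $\hA$ of length $\dim A - \dim Q/\q = \height \q - c$,
and this is a weak $B_{\q}$-sequence. By \cite[Theorem 1.6.16]{BrH}
the Koszul homology vanishes above degree $c$, and so $i \le c$.
\end{proof}

We can now prove the half of the main result which applies to every
local ring.

\begin{theorem}\label{bound}
Every complex $M$ over $A$ satisfies $w(\V(M)) \le c$.
\end{theorem}

\begin{proof}
We may assume that $A$ is complete. By adjoining variables to $E$,
construct a DG algebra resolution $G \to A$ with each $G_i$ finitely
generated and free over $Q$. Let $F \to M$ be a semifree resolution
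over $G$ which is bounded below and finitely generated in each
degree. Since $G$ is semifree over $E$, so is $F$. Put
$N = k \otimes_Q F$. As $Q$ is regular, $\Ho(N)$ is finite
dimensional, and $\tau_s F$ is a bounded complex of free $Q$-modules
for $s \gg 0$. Lemma \ref{compare}(i) gives
$\V(M) = \V_{\Lambda}(\tau_s N)$ for such $s$.

Let $B$ be a balanced big Cohen-Macaulay $A$-algebra, and put
$$\Lambda_B = B \otimes_Q E, \qquad C = B \otimes_Q G, \qquad
F_B = B \otimes_Q F.$$
Since $IB=0$, the exterior algebra $\Lambda_B$ has zero differential.
We have $\Ho(C) = \Tor^Q(B,A)$, so by Lemma \ref{tor} the map
$C \to \tau_c C$ is a quasi-isomorphism of DG algebras. Because $F_B$
is semifree over $C$, the induced map
$$F_B \to F' = \tau_c C \otimes_C F_B$$
is also a quasi-isomorphism. The algebra $\Lambda_B$ acts on $F'$
through $\tau_c C$, which is zero above degree $c$. Thus $F'$ is a DG
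module over $\Lambda_B(c) = \Lambda_B/(\Lambda_B)_{>c}$.

Choose a semifree resolution $F'' \to F'$ over $\Lambda_B(c)$. As
$F_B$ is semifree over $\Lambda_B$, the map $F_B \to F'$ lifts, up to
homotopy, to a quasi-isomorphism $F_B \to F''$ of DG
$\Lambda_B$-modules. Both sides are semifree over $B$, so this is a
homotopy equivalence of complexes of $B$-modules. Let $\ell$ be the
residue field of a maximal ideal of $B$ containing $\m B$. Applying
$\ell \otimes_B -$ gives a quasi-isomorphism
$$\ell \otimes_k N \to \ell \otimes_B F''$$
over $\ell \otimes_k \Lambda$. Its source is semifree, and its target
is a DG module over $\ell \otimes_k \Lambda(c)$ with finite
dimensional homology. We may therefore replace the target by a
semifree resolution over $\ell \otimes_k \Lambda(c)$ which is bounded
below and finite dimensional in each degree. Truncating at some
$s \gg 0$, we obtain a quasi-isomorphism
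$$\varphi \colon \ell \otimes_k \tau_s N \to N_1,$$
where $N_1$ is a DG $\ell \otimes_k \Lambda(c)$-module of finite
dimension over $\ell$.

It remains to descend to $k$. Choose homogeneous bases of $\tau_s N$
over $k$ and of $N_1$ over $\ell$. Let $O \subseteq \ell$ be the
$k$-algebra generated by the entries of the matrices of $\partial$
and the $e_i$ on $N_1$, of $\varphi$, and of an $\ell$-linear
contracting homotopy of the mapping cone of $\varphi$. By the
Nullstellensatz, the residue field $k'$ of a maximal ideal of $O$ is
finite over $k$. The identities among these matrices persist over
$k'$. They define a DG $k' \otimes_k \Lambda(c)$-module $N_2$ and a
quasi-isomorphism $k' \otimes_k \tau_s N \to N_2$. Viewed over $k$,
the module $N_2$ is a finite DG $\Lambda(c)$-module, quasi-isomorphic
over $\Lambda$ to a sum of $[k':k]$ copies of $\tau_s N$. Hence
$\V_{\Lambda}(N_2) = \V(M)$.
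\end{proof}

Combining the theorem with Proposition \ref{width}(ii) gives the
following.

\begin{corollary}\label{dimension}
For every complex $M$ over $A$, each component of $\V(M)$ has
dimension at least $n-c$.
\end{corollary}

\begin{corollary}\label{ci}
The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is a complete intersection.
\item[(b)] Every cone is the variety of a complex over $A$.
\item[(c)] The origin is the variety of a complex over $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Corollary 2.3]{Ber}, (a) implies (b), and (b) clearly
implies (c). If (c) holds, then $n=c$ by Corollary \ref{dimension}.
\end{proof}

\begin{remarks}
(i) Theorem A of \cite{BGP} states that
$\dim \V(M) \ge n - \dim Q + \depth A$, with strict inequality when
$A$ is not a complete intersection. Corollary \ref{dimension} replaces
$\depth A$ by $\dim A$. For Cohen-Macaulay rings the strict
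inequality is better by one, but Proposition \ref{equations} shows
that in general $n-c$ cannot be improved. The plan of bounding
$\V(M)$ by filtering $k \otimes_Q F$ over $\Lambda$ comes from
\cite{BGP}, where the length of the filtration is controlled by the
Lusternik-Schnirelmann category.

(ii) Theorem \ref{bound} was suggested by a theorem of W.\ Bruns
\cite{Bru}: if $A$ contains a field, then any product of $c+1$
classes in the first Koszul homology of $A$ is zero.
\end{remarks}

\section{Realizing cones of bounded width}

Let us call $A$ \emph{$r$-exterior} if there are a nonnegatively
graded commutative DG $E$-algebra $G$ and morphisms of DG
$E$-algebras
$$\hA \longleftarrow G \longrightarrow \Lambda(r),$$
of which the left one is a quasi-isomorphism.

\begin{lemma}\label{lift}
Suppose that $A$ is $r$-exterior, and let $N$ be a finite DG
$\Lambda(r)$-module with $\Ho(N) \neq 0$. Then there is a complex $M$
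over $A$, with homology of finite length, such that
$\Ext_E(k,\hA \otimes_A M)$ is a nonzero finite direct sum of shifts
of $h_N(S)$. In particular $\V(M) = \V_{\Lambda}(N)$.
\end{lemma}

\begin{proof}
Regard $N$ as a DG $G$-module, take a semifree resolution $F \to N$,
and put $M = \hA \otimes_G F$. The maps $N \leftarrow F \to M$ are
quasi-isomorphisms of DG $E$-modules. Thus $\Ho(M)$ has finite
length, and $\hA \otimes_A M \to M$ is a quasi-isomorphism. Now apply
Lemma \ref{compare}(ii).
\end{proof}

To find $r$-exterior rings we use the acyclicity lemma of \cite{PeS}
in the following form. Over a local ring of depth $t$, a complex
$0 \to L_t \to \cdots \to L_0 \to 0$ of finitely generated free
modules whose homology in positive degrees has finite length is exact
in positive degrees.

\begin{proposition}\label{examples}
\begin{enumerate}
\item[(i)] The ring $A$ is always $1$-exterior. If it is a complete
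intersection, then it is $n$-exterior.
\item[(ii)] If the Koszul relations $f_ie_j-f_je_i$, for $i<j$, are
part of a minimal generating set of the module of relations on
$f_1,\dots,f_n$, then $A$ is $2$-exterior.
\item[(iii)] Let $(Q_0,\n_0,k)$ be a complete regular local ring of
dimension $c$, where $1 \le c \le n$. Let $(a_{ij})$ be an
$n \times m$ matrix with entries in $\n_0$ whose $n \times n$ minors
generate an $\n_0$-primary ideal. Then
$$A = Q_0[[y_1,\dots,y_m]]/(f_1,\dots,f_n), \qquad
f_i = \sum_j a_{ij}y_j,$$
has $n$ relations and codimension $c$, and is $c$-exterior.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The complex $G = (I \to Q)$ is a quotient DG algebra of $E$, and
$k \otimes_Q G = \Lambda(1)$. For a complete intersection take $G=E$.

(ii) Let $Z$ be the kernel of $E_1 \to Q$. The complex
$G = (Z \to E_1 \to Q)$ resolves $\hA$. It is a DG $E$-algebra, with
$uv = \partial(u)v - \partial(v)u \in Z$ for $u,v \in E_1$. The
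algebra $k \otimes_Q G$ has zero differential, and by assumption
$\Lambda_2 \to k \otimes_Q Z$ is injective. A $k$-linear retraction
of this map gives the morphism $G \to \Lambda(2)$.

(iii) Let $E'$ be the Koszul complex on the $f_i$ over $Q_0[y]$, and
give the $y_j$ and the $e_i$ weight one. The part of $E'$ of weight
$t$ is a complex of finitely generated free $Q_0$-modules of length
at most $t$. After localizing at a nonmaximal prime of $Q_0$, the
$f_i$ become part of a basis of the linear forms, and $E'$ becomes
exact in positive degrees. By the acyclicity lemma, the parts of
weight $t \le c$ are exact in positive degrees.

For $t=1$ this says that the $f_i$ are linearly independent over
$Q_0$, so they generate their ideal minimally. They lie in the square
of the maximal ideal of $Q = Q_0[[y]]$. A prime of $Q_0[y]$
containing them either contains $\n_0$, or lies over a nonmaximal
prime and then has height at least $n$. Since the $f_i$ lie in
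$\n_0Q$, the codimension of $A$ is $c$.

Let $\overline{E}$ be the quotient of $E'$ by its part of weight
greater than $c$, and put $\overline{A} = A/(y)^{c+1}$. Then
$\overline{E}$ is a quotient DG algebra of $E$ with
$k \otimes_Q \overline{E} = \Lambda(c)$, and we have shown that
$\overline{E} \to \overline{A}$ is a surjective quasi-isomorphism.
The fibre product $G = A \times_{\overline{A}} \overline{E}$ is a DG
$E$-algebra. It maps onto $A$ with acyclic kernel, and it maps to
$\Lambda(c)$ through $\overline{E}$.
\end{proof}

The ring $A_{n,c}$ of the introduction is of the kind considered in
(iii), with $Q_0 = k[[x_1,\dots,x_c]]$ and $m=nc$; the ideal of
minors is $\n_0^n$. We have now assembled the main result.

\begin{theorem}\label{main}
\emph{(i)} If $A$ has codimension $c$ and is $c$-exterior, then the
varieties of the complexes over $A$ are exactly the cones of width at
most $c$.

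\emph{(ii)} Let $k$ be a field and $1 \le c \le n$. For a cone
$V \subseteq \tilde{k}^n$ the following are equivalent.
\begin{enumerate}
\item[(a)] $V$ is the variety of a complex over some local ring with
residue field $k$, codimension $c$ and $n$ relations.
\item[(b)] $V$ is the variety of a complex over $A_{n,c}$ with
homology of finite length.
\item[(c)] $V$ is the rank variety of a finite DG module over
$\Lambda/\Lambda_{>c}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) combines Theorem \ref{bound} and Lemma \ref{lift}. In (ii),
Theorem \ref{bound} shows that (a) implies (c). By Proposition
\ref{examples}(iii) and Lemma \ref{lift}, (c) implies (b) and (b)
implies (a).
\end{proof}

Proposition \ref{width} turns this into the following explicit
statements.

\begin{corollary}\label{explicit}
\emph{(i)} Suppose that $c=1$, or that $n-c \le 2$, or that $n-c=3$
and $k$ is perfect of positive characteristic. Then a cone satisfies
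the conditions of Theorem \ref{main}(ii) if and only if all its
components have dimension at least $n-c$.

\emph{(ii)} For all $n$ and $c$, a cone of dimension $n-c$ satisfies
these conditions if and only if it is the support of a finitely
generated graded Cohen-Macaulay $S$-module.
\end{corollary}

\begin{remarks}
(i) For $r=1$, Lemma \ref{lift} recovers Pollitz's result that every
hypersurface is a support variety over every local ring; see
\cite[Section 1.4]{BGP}. The exactness of strands of Koszul complexes
used in Proposition \ref{examples}(iii) is classical; compare
\cite{Av1}.

(ii) By Corollary \ref{explicit}(ii) and Proposition \ref{width}(i),
the dimension bound is the only restriction for all $n$ and $c$ if
and only if every irreducible cone supports a finitely generated
graded Cohen-Macaulay module. Over a perfect field of positive
characteristic, restriction along a power of Frobenius makes such a
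module a module over the coordinate ring of the cone. The statement
is then the graded form of Hochster's small Cohen-Macaulay conjecture
for standard graded domains, which we do not settle. In
characteristic zero, C.\ Anghel \cite{Ang} has found graded domains
with no graded MCM module. We do not know whether this can persist
over all nilpotent thickenings.
\end{remarks}

\section{Modules}

We begin with complete intersections, where Lemma \ref{lift} gives
enough control of cohomology to prove the converse of Bergh's
connectedness theorem.

\begin{theorem}\label{indecomposable}
Let $A$ be a complete intersection, and $V \neq \{0\}$ a cone whose
projective variety is connected. Then $V = \V(M)$ for an
indecomposable MCM $A$-module $M$.
\end{theorem}

\begin{proof}
Let $J \subseteq S$ be the ideal of $V$, and put
$Z = \operatorname{Proj} S/J$. Apply Lemma \ref{build} to the minimal
free resolution of $S/J$, and then Lemma \ref{lift} with $r=n$. We
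obtain a complex $X$ over $A$ such that $\Ext_E(k,\hA \otimes_A X)$
is a nonzero finite direct sum of shifts of $S/J$.

Let $X'$ be the cokernel of $\partial_{s+1}$ in a minimal free
resolution of $X$, where $s \gg 0$. Then $X'$ is MCM, and there is an
exact triangle $P \to X \to \Sigma^s X' \to \Sigma P$ with $P$
perfect. Since $E \to \hA$ is a quasi-isomorphism and $A$ is
Gorenstein, $\Ext_E(k,\hA \otimes_A P)$ vanishes in high degrees.
Therefore $\Ext_E(k,\widehat{X'})$ agrees in high degrees with a
nonzero sum of shifts of $S/J$.

For a finitely generated module $L$, let $\mathcal{F}(L)$ be the sum
of the sheaves on $\operatorname{Proj} S$ defined by the even and odd
parts of $\Ext_E(k,\widehat{L})$. Its support is the projective
variety of $L$. We have shown that $\mathcal{F}(X')$ is a nonzero
locally free $\mathcal{O}_Z$-module. Write $X'$ as a finite direct
sum of indecomposable modules, and choose a summand $M$ with
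$\mathcal{F}(M) \neq 0$. As a summand of $\mathcal{F}(X')$, this
sheaf is locally free on $Z$. Its rank is constant because $Z$ is
connected, and so its support is $Z$.
\end{proof}

The module $A$ has empty projective variety, which we count as
connected. Together with \cite[Corollary 3.2]{Ber}, the theorem
therefore gives a classification.

\begin{corollary}
If $A$ is a complete intersection and $A = \hA$, then the projective
varieties of the indecomposable MCM $A$-modules are exactly the
connected closed subsets of $\mathbb{P}_k^{c-1}$.
\end{corollary}

Over other rings, passing to a syzygy can change the variety, so
Theorem \ref{main} does not by itself produce modules. The next
result shows that the bound $n-c$ is nevertheless attained by
modules.

\begin{proposition}\label{equations}
Every cone defined by $c$ homogeneous equations $g_1,\dots,g_c$ is
the variety of an $A_{n,c}$-module of finite length.
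\end{proposition}

\begin{proof}
By \cite[Theorem 1.2]{HUB}, if $g$ is a form of positive degree, then
$g$ times some identity matrix is a product of square matrices of
linear forms. Applying this to the irreducible factors of $g_p$ and
taking block sums, we find square matrices $Y_{1p},\dots,Y_{np}$ over
$k$, of some size $s_p$, such that $\det (\sum_i \chi_i Y_{ip})$ and
$g_p$ have the same zeros. If $g_p=0$, we use zero matrices.

Put $M_p = k^{s_p} \oplus k^{s_p}$, with $x_p(u,v) = (0,u)$ and
$y_{ip}(u,v) = (0,Y_{ip}u)$. The product of any two of these
operators is zero, so $M = M_1 \otimes_k \cdots \otimes_k M_c$ is an
$A_{n,c}$-module. In (\ref{twist}) take $z_i = \sum_p y_{ip}\xi_p$,
where $\xi_p \in K_1$ is the generator with $\partial \xi_p = x_p$.
Then $\V(M)$ is the rank variety of $K \otimes_Q M$, on which $e_i$
acts as $-z_i$.

At a point $\alpha$, the resulting $\mathbb{Z}/2$-graded complex is a
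tensor product over $\tilde{k}$ of $c$ factors. The $p$th factor is
the Koszul complex of the operators $y_{1p},\dots,y_{np}$ on the
periodic complex $D_p$ with terms $\tilde{k} \otimes_k M_p$ and maps
$x_p$ and $-\sum_i \alpha_i y_{ip}$. These operators are nilpotent,
so the factor is exact if and only if $D_p$ is exact. This happens if
and only if $\sum_i \alpha_i Y_{ip}$ is invertible. By the K\"unneth
formula, $\alpha \in \V(M)$ if and only if $g_p(\alpha)=0$ for all
$p$.
\end{proof}

In the other direction, for modules the Cohen-Macaulay module of
Corollary \ref{explicit}(ii) can be taken to be an Ulrich module, at
least when the cone is irreducible.

\begin{theorem}\label{ulrich}
Let $M$ be a nonzero finitely generated $A$-module such that
$V = \V(M)$ is irreducible of dimension $n-c$. Then $V$ is the
support of a finitely generated graded $S$-module with a linear free
resolution of length $c$.
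\end{theorem}

\begin{proof}
We use the notation from the proof of Theorem \ref{bound}, with $F$
in nonnegative degrees. Localize $B$ at the chosen maximal ideal, and
then successively adjoin roots of monic lifts of irreducible
polynomials over the residue field. This replaces $B$ by a local flat
$B$-algebra whose residue field $\ell$ is algebraically closed. By
flatness and Lemma \ref{tor}, $\Ho(F_B) = \Tor^Q(B,M)$ is
concentrated in degrees $0,\dots,c$. Consider the graded
$\ell \otimes_k \Lambda$-module $N' = \ell \otimes_B \Ho(F_B)$. Its
component $N'_0 = \ell \otimes_A M$ is nonzero and finite
dimensional.

Let $V_{\ell} \subseteq \ell^n$ be the zero set of the ideal of $V$,
and let $\alpha \in \ell^n \setminus V_{\ell}$. As
$\dim V_{\ell} = n-c$, there is a subspace $W$ of dimension $c$ with
$\alpha \in W$ and $W \cap V_{\ell} = \{0\}$. Lift $W$ to a free
summand of $(\Lambda_B)_1$, and let $\Gamma \subseteq \Lambda_B$ be
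the exterior algebra on this summand. Then $F_B$ is semifree over
$\Gamma$, and $P = B \otimes_{\Gamma} F_B$ is a complex of finitely
generated free $B$-modules in nonnegative degrees.

The homology of $\ell \otimes_B P$ is
$\Tor^{\bigwedge W}(\ell, \ell \otimes_k \tau_s N)$. Its graded dual
is $\Ext_{\bigwedge W}(\ell, (\ell \otimes_k \tau_s N)^{\vee})$, whose
support is $W \cap V_{\ell} = \{0\}$, since dualizing preserves rank
varieties. So $\Ho(\ell \otimes_B P)$ is bounded. Over the local ring
$B$, the complex $P$ is the sum of a minimal and a contractible
complex, and hence $\Ho(P)$ is bounded too. Let $t$ be the top degree
of $\Ho(P)$.

The filtration of $F_B$ by the subcomplexes $\Gamma_{\ge j}F_B$ has
quotients $\Gamma_j \otimes_B P$ for $0 \le j \le c$. It gives
$\Ho_{c+t}(F_B) \cong \Ho_t(P) \neq 0$, so $t=0$. The $j$th quotient
then has homology only in degree $j$, and the connecting maps vanish
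for degree reasons. Thus the multiplication map
$\Gamma \otimes_B \Ho_0(F_B) \to \Ho(F_B)$ is bijective.
Consequently $N'$ is free of finite rank over $\bigwedge W$, and
multiplication by $\sum \alpha_i e_i$ is exact on $N'$. The rank
variety of $N'$ is therefore contained in $V_{\ell}$.

By ($*$), applied over $\ell$, powers of a finite set of generators
of the ideal of $V$ are null-homotopic on
$\ell[\chi] \otimes_{\ell} N'$. Specialize $N'$ together with these
homotopies, as at the end of the proof of Theorem \ref{bound}. We
obtain a finite graded $\Lambda$-module $N''$ in degrees $0,\dots,c$
with $N''_0 \neq 0$ and $\V_{\Lambda}(N'') \subseteq V$. Now $T(N'')$
is a linear complex
$$0 \to S \otimes_k N''_0 \to \cdots \to S \otimes_k N''_c \to 0$$
which is exact at all primes of height less than $c$. By the
acyclicity lemma it is the minimal resolution of a nonzero module.
The support of this module lies in $V$, and has codimension at most
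$c$ by Lemma \ref{ghost}. Since $V$ is irreducible, the two are
equal.
\end{proof}

\begin{remarks}
(i) For irreducible $V$, Theorem \ref{indecomposable} follows from
the realization theorem by passing to a summand; see
\cite[Section 6]{Put}. The idea of realizing a graded module, rather
than only its support, as cohomology over a complete intersection is
due to L.\ Avramov and D.\ Jorgensen, as reported in \cite{Ber}; see
also \cite{AI2}.

(ii) We do not know whether every cone as in the conclusion of
Theorem \ref{ulrich} is the variety of a module over $A_{n,c}$.
\end{remarks}

\end{document}
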